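\documentclass[10pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{natbib}
\renewcommand{\cite}{\citet}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title[Analysis of the smooth fit principle]{Analysis of the smooth fit principle for American options\\ in L\'evy models of finite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the American put with finite maturity satisfies the smooth fit principle in an exponential L\'evy model of finite variation. Lamberton and Mikou (\textit{Journal of Applied Probability} 49(1):137--149, 2012) proved that the principle holds if the drift is negative, and fails at every maturity if $r\geq q+\int_{\R_+}(e^z-1)\nu(dz)$. We treat the range between these conditions. Smooth fit always holds if the drift is zero. If the drift is positive, it fails at all long maturities, and the sign of an explicit constant decides whether it holds at short ones. For the variance gamma model and its relatives we also show that the exercise boundary is infinitely differentiable before and long after the loss of smooth fit, but need not be twice differentiable in between: its second derivative can drop by a factor of exactly four.
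\end{abstract}

\section{Introduction}

Consider a L\'evy process of finite variation,
\begin{equation}
 X_t=\mu t+Y_t,\qquad Y_t=\sum_{s\leq t}\Delta X_s,
\end{equation}
and the stock price $S_t=S_0e^{X_t}$. Throughout, the L\'evy measure $\nu$ charges both half-lines and satisfies $\int(1\wedge|z|)\nu(dz)<\infty$ and $\int_{z>1}e^z\nu(dz)<\infty$. Given the interest rate $r>0$ and the dividend rate $q\geq0$, the martingale condition fixes the drift:
\begin{equation}
 \mu=r-q-\int_\R(e^z-1)\nu(dz).
\end{equation}
Examples are the variance gamma model of \cite{mcc} and the CGMY models of index less than one. At the log price $x$ and the time to maturity $t$, the American put with strike $K=e^k$ has the value
\begin{equation}
 u(x,t)=\sup_{\tau\leq t}\E\left[e^{-r\tau}g(x+X_\tau)\right],\qquad g(x)=(K-e^x)^+,
\end{equation}
where $\tau$ runs over stopping times. The option is exercised when $x\leq b(t)$ (see Proposition~\ref{prop:LM}). We say that \emph{smooth fit holds at $t$} if $u(\cdot,t)$ is differentiable at $b(t)$. Our goal is to find the maturities at which this happens, and to describe the free boundary $b$ where it ceases to happen.

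For the perpetual put, \cite{ak} proved that smooth fit holds exactly when $0$ is regular for $(-\infty,0)$. In our setting $0$ is regular if $\mu<0$ and irregular if $\mu>0$; if $\mu=0$, both cases occur (see \cite{bertoin}). At finite maturities, smooth fit was obtained by \cite{zhang} for jump diffusions. \cite{lm12} showed that the regularity of $0$ is sufficient for every L\'evy process, which covers all processes of infinite variation; see \cite{dp} for a general implication of this kind. In the other direction, \cite{lm12} showed that smooth fit fails at every maturity under the condition
\begin{equation}\label{eq:cond}
 \mu_+\triangleq r-q-\int_{\R_+}(e^z-1)\nu(dz)\geq0,
\end{equation}
and that it cannot hold at all maturities when $\mu>0$. This left open what happens at a given maturity when $\mu_+<0\leq\mu$, and in particular whether the perpetual criterion remains necessary.

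We show that it does not. Smooth fit holds when the free boundary moves faster than $\mu$, and fails when it moves more slowly. Hence it holds at all maturities if $\mu=0$. If $\mu_+<0<\mu$, it fails beyond an explicit maturity, and its validity at short maturities is decided by the sign of the constant $j$ in \eqref{eq:j}. In every variance gamma model without dividends, $j>0$ when the interest rate is small.

The loss of smooth fit leaves a trace on the free boundary. For jump diffusions with a regular jump density, \cite{bx} proved that $b$ is infinitely differentiable. For symmetric jump operators without drift, \cite{rt} obtained $C^{1,\alpha}$ free boundaries when the order is less than one, and \cite{kukuljan} obtained $C^{2,\alpha}$ near regular points when it is greater than one. We prove that the variance gamma boundary is $C^\infty$ if $\mu<0$ or $\mu_+\geq0$. In the intermediate range it is $C^\infty$ at long maturities, and at short ones if $j>0$, but it need not be twice differentiable.

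Two ideas are taken from \cite{bx}, who removed the same condition \eqref{eq:cond} from the proof of differentiability for jump diffusions: 1) the integral term is regarded as the driving term of a local equation; 2) the free boundary is compared with the zero level of an auxiliary function $J$, which also appears in \cite{lm08}. With a diffusion, smooth fit and Hopf's lemma keep the two curves apart. Without one, the local equation is an ordinary differential equation with reflection, and the comparison is reversed: smooth fit can hold only where the two curves meet.

The paper is organized as follows. Section 2 collects estimates on the value function in a frame moving with the drift. Section 3 introduces $J$ and settles the smooth fit question. Section 4 describes the singularity at the transition, and Section 5 proves infinite differentiability away from it. Section 6 applies the results to the variance gamma model. Two technical lemmas are proved in the Appendix. The main results are Theorems~\ref{thm:speed}, \ref{thm:class}, \ref{thm:sing}, \ref{thm:smooth} and \ref{thm:vg}, and Figure~\ref{fig} shows how they depend on each other.

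\begin{figure}[h]
\[
\begin{array}{ccccccc}
\text{Lemmas 2.1, 2.2, 3.1}&\longrightarrow&\text{Theorem 3.1}&\longrightarrow&\text{Theorem 3.2}&\longrightarrow&\text{Theorem 6.1}\\[2pt]
&&\downarrow&\searrow&&\nearrow&\\[2pt]
&&\text{Theorem 5.1}&&\text{Theorem 4.1}&&
\end{array}
\]
\caption{The main dependencies between the results.}\label{fig}
\end{figure}

\section{Basic properties of the value function}

Write $\I f(x)=\int_\R[f(x+z)-f(x)]\nu(dz)$. We start from the following results of \cite{lm08}.

\begin{proposition}\label{prop:LM}
There is a continuous nonincreasing function $b:(0,\infty)\to(-\infty,k)$ such that, for $t>0$, $u(x,t)=g(x)$ if and only if $x\leq b(t)$. The distribution $\partial_tu-\mu\partial_xu-(\I-r)u$ is nonnegative on $\R\times(0,\infty)$ and vanishes in $\{x>b(t)\}$. If $\mu_+\geq0$, then $b(0+)=k$. If $\mu_+<0$, then $b(0+)$ is the unique root $x_0<k$ of
\[
 qe^x-rK+\int_\R(e^{x+z}-K)^+\nu(dz)=0.
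\]
\end{proposition}

We remove the drift by the change of variables
\begin{equation}
 y=x+\mu t,\qquad V(y,t)=u(x,t)-K+e^x,\qquad c(t)=b(t)+\mu t,\qquad c(0)=b(0+).
\end{equation}
Then $V\geq0$, $V(y,0)=(e^y-K)^+$, and for $t>0$ we have $V(y,t)>0$ exactly in the continuation region $\{y>c(t)\}$. By the general theory (see \cite{ps}), the stopping time
\[
 \tau_{y,t}=\inf\{s\geq0:\ y+Y_s\leq c(t-s)\}\wedge t
\]
is optimal, and the discounted value process is a supermartingale which is a martingale up to $\tau_{y,t}$.

The function $V$ is convex in $e^y$ and vanishes for very negative $y$. So $e^{-y}V$ is nondecreasing in $y$, and the right derivative $Z\triangleq\partial_y^+V$ satisfies $V\leq Z\leq e^{y-\mu t}$. Smooth fit at $t$ means $Z(c(t),t)=0$.

The next two lemmas compare the derivatives of $V$ through the optimal stopping time, as is done for diffusions by \cite{ds}.

\begin{lemma}\label{lem:slope}
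Let $t>0$, $\tau=\tau_{y,t}$ and $m=\E[1-e^{-r\tau}]$. At $(y,t)$ we have
\[
 Z-V\geq Km,\qquad \partial_y^-V-V\leq\frac{Km}{1-e^{-rt}}.
\]
If $\mu_+\geq0$, then also $Z-V\geq K\,\P(\tau=t)$.
\end{lemma}

\begin{proof}
Let $A=\{x+X_\tau<k\}$. For every $x'$ we have $u(x',t)\geq\E[e^{-r\tau}(K-e^{x'+X_\tau})1_A]$, with equality at $x'=x$. Comparing derivatives at $x$ and using $A^c\subset\{\tau=t\}$, we obtain
\[
 \partial_y^-V-V\leq K-K\,\E[e^{-r\tau}1_A]=K\left(m+e^{-rt}\P(A^c)\right)\leq Z-V.
\]
The first two claims follow, because $m\geq(1-e^{-rt})\P(\tau=t)$. If $\mu_+\geq0$, then $b(0+)=k$, so $x+X_{t-}\geq k$ on $\{\tau=t\}$. Hence $A^c=\{\tau=t\}$ almost surely, which gives the last claim.
\end{proof}

Define the speed of the free boundary and a constant $\gamma$ by
\begin{equation}
 \beta(t)=\limsup_{s\downarrow0}\frac{b(t-s)-b(t)}{s}\geq0,\qquad
 \gamma=\max(-\mu,0)+\int_{\R_-}(1-e^z)\nu(dz).
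\end{equation}

\begin{lemma}\label{lem:speed}
The function $u$ is Lipschitz on $\R\times[0,\infty)$. The function $b$ is locally Lipschitz on $(0,\infty)$, and $\beta(t)\leq\gamma/(e^{rt}-1)$. If $\mu_+\geq0$, then $\beta(t)\leq\gamma e^{-rt}<\mu$.
\end{lemma}

\begin{proof}
The function $u$ is Lipschitz in $x$ because $g$ is. For $s\leq h$ we have $X_s\geq L\triangleq\min(\mu,0)h+\sum_{s'\leq h}\min(\Delta X_{s'},0)$, and $\E e^L=e^{-\gamma h}$. Since $g(x+L)-g(x)\leq K(1-e^L)$, it follows that $u(\cdot,h)-g\leq K\gamma h$.

Let $\tau$ be optimal for $u(x,t)$, and use $\tau\wedge(t-h)$ for $u(x,t-h)$. The martingale property gives
\[
 0\leq u(x,t)-u(x,t-h)\leq K\gamma h\,e^{-r(t-h)}\,\P(\tau>t-h).
\]
So $u$ is Lipschitz in $t$. Put $v=u-K+e^x$. By Lemma~\ref{lem:slope}, at every point of differentiability
\[
 \partial_tv\leq K\gamma e^{-rt}\P(\tau=t)\leq\ell(t)\,\partial_xv,
\]
where $\ell(t)=\gamma/(e^{rt}-1)$ in general and $\ell(t)=\gamma e^{-rt}$ if $\mu_+\geq0$. Thus $v$ is nonincreasing along the curves $\dot x=-\ell(t)$. Starting such a curve on the free boundary, we get $b(t_1)-b(t_2)\leq\int_{t_1}^{t_2}\ell$ for $0<t_1<t_2$. Finally, $\mu_+\geq0$ implies $\mu=\mu_++\gamma\geq\gamma>0$.
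\end{proof}

\section{Smooth fit is decided by the speed of the free boundary}

\subsection{An auxiliary function}
Let $F(y,t)=qe^{y-\mu t}-rK$ and
\begin{equation}\label{eq:J}
 J(y,t)\triangleq F(y,t)+(\I-r)V(y,t)=(\I-r)u(x,t)-\mu e^x.
\end{equation}
In the stopping region this is the auxiliary function of \cite{bx}. We also set
\[
 W(y,t)=J(y,t)1_{\{y>c(t)\}},\qquad \|f\|_0=\sup_y\frac{|f(y)|}{1+e^y}.
\]

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(i)] $J$ is continuous on $\R\times[0,\infty)$, and $t\mapsto J(\cdot,t)$ is continuous for $\|\cdot\|_0$.
\item[(ii)] $J(y,t)\leq-rK(1-e^{y-c(t)})$ for $y\leq c(t)$. In particular $W\geq J$.
\item[(iii)] $V(y,t)-V(y,t_1)=\int_{t_1}^tW(y,s)\,ds$ for all $y$ and $t_1\leq t$. If $V(y,t_1)=0$, then
\begin{equation}\label{eq:reflect}
 V(y,t)=\max_{t_1\leq t'\leq t}\int_{t'}^tJ(y,s)\,ds.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
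{\bf (i)} Since $u$ is bounded and Lipschitz, $\I u$ is bounded and uniformly continuous.

{\bf (ii)} By Proposition~\ref{prop:LM}, $\partial_tV\geq J$, with equality in the continuation region. Hence $J\leq0$ for $y<c(t)$, and by continuity for $y\leq c(t)$ and $t\geq0$. On this set
\[
 J(y,t)+rK=qe^{y-\mu t}+\int_\R V(y+z,t)\nu(dz).
\]
So $e^{-y}(J+rK)$ is nondecreasing in $y$, and it is at most $rKe^{-c(t)}$.

{\bf (iii)} The Lipschitz function $V(y,\cdot)$ has derivative $J$ where it is positive, and derivative zero almost everywhere on its zero set. This gives the first formula. As $W\geq J$ and $V\geq0$, each integral in \eqref{eq:reflect} is at most $V(y,t)$. Equality holds at the last zero $t'$ of $V(y,\cdot)$ in $[t_1,t]$.
\end{proof}

\begin{theorem}\label{thm:speed}
Let $t>0$ and $\tau_t^+=\inf\{s>0:\ Y_s<c(t-s)-c(t)\}\wedge t$.
\begin{enumerate}
\item[(i)] Smooth fit holds at $t$ if and only if $\tau^+_t=0$ almost surely.
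\item[(ii)] Smooth fit holds at $t$ if $\beta(t)>\mu$, and fails at $t$ if $\beta(t)<\mu$.
\item[(iii)] $\beta(t)<\mu$ if and only if $J(c(t),t)<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf (i)} As $y\downarrow c(t)$, the times $\tau_{y,t}$ decrease to $\tau_t^+$, and both one-sided derivatives of $V$ tend to $Z(c(t),t)$. By Lemma~\ref{lem:slope}, $Z(c(t),t)$ lies between two positive multiples of $\E[1-e^{-r\tau_t^+}]$.

{\bf (ii)} Note that $\limsup_{s\downarrow0}(c(t-s)-c(t))/s=\beta(t)-\mu$, and that $Y_s/s\to0$ almost surely (Theorem 43.20 in \cite{sato}). So $\tau_t^+=0$ almost surely if $\beta(t)>\mu$, and $\tau^+_t>0$ almost surely if $\beta(t)<\mu$.

{\bf (iii)} Suppose that $J\leq-\eps$ near $(c(t),t)$. For $y$ slightly above $c(t)$, the function $V(y,\cdot)$ is positive at $t$ and grows backwards in time at a rate of at least $\eps$. Letting $y\downarrow c(t)$, we get $V(c(t),t-s)\geq\eps s$ for small $s$. If $C$ is a local Lipschitz constant of $V$, then
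\begin{equation}\label{eq:lowerslope}
 c(t)-c(t-s)\geq\eps s/C,
\end{equation}
so $\beta(t)<\mu$.

Conversely, let $\beta(t)<\mu$. Choose $\eps,s_1>0$ such that $c(t-s)\leq c(t)-2\eps s$ for $s\leq2s_1$, and such that the event $\{Y_{s}\geq-\eps s\text{ for all }s\leq s_1\}$ has probability at least $1/2$. On this event $\tau_{y,t-s}\geq s_1$ whenever $s\leq s_1$ and $y>c(t)-2\eps s$. By Lemma~\ref{lem:slope}, $Z(y,t-s)\geq c_1>0$ at all these points. Therefore
\[
 2\eps c_1s\leq V(c(t),t-s)=-\int_{t-s}^tJ(c(t),s')\,ds',
\]
and $J(c(t),t)<0$.
\end{proof}

\subsection{Short maturities}
Suppose that $\mu_+<0$. The function $J(\cdot,0)$ is explicit:
\begin{equation}\label{eq:J0}
 J(y,0)=\begin{cases}qe^y-rK+\int_\R(e^{y+z}-K)^+\nu(dz),&y\leq k,\\[3pt]
 \int_\R(K-e^{y+z})^+\nu(dz)-\mu e^y,&y\geq k.\end{cases}
\end{equation}
It vanishes at $x_0$, is Lipschitz near $x_0$, and is positive on $(x_0,k]$. Define
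\begin{equation}\label{eq:j}
 j\triangleq-\mu qe^{x_0}+\int_{\R_+}J(x_0+z,0)\,\nu(dz).
\end{equation}

\begin{lemma}\label{lem:short}
Let $\mu_+<0$.
\begin{enumerate}
\item[(i)] If $j>0$, there are $\lambda,t_1>0$ such that $c(t)+\lambda t$ is nonincreasing on $[0,t_1]$.
\item[(ii)] If $j<0$, then $J(c(t),t)<0$ for all small $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W_0=W(\cdot,0)$. Since $c(t)\to x_0$ and $J(x_0,0)=0$, we have $\|W(\cdot,t)-W_0\|_0\to0$ as $t\to0$.

{\bf (i)} We use a maximum principle in which the large jumps drive the equation; a similar device appears in \cite{css}. For $h,\lambda>0$ let $D(y,t)=V(y-\lambda h,t+h)-V(y,t)$. By Lemma~\ref{lem:J} (iii) and the bound on $Z$,
\begin{equation}\label{eq:D}
 D(y,t)\geq h\left[W_0(y)-o(1)(1+e^y)\right]\qquad\text{as }t,h,\lambda\to0,
\end{equation}
uniformly in $y$. Fix $\delta>0$ such that $x_0+2\delta<k$ and $-\mu qe^{x_0}+\int_{z>\delta}W_0(x_0+z)\nu(dz)>0$. By \eqref{eq:D}, we can choose first $\delta'\in(0,\delta)$, and then $\lambda,t_1,h_1>0$, such that the following holds for $t\leq t_1$ and $h\leq h_1$. We have $|c(t)-x_0|<\delta'$, we have $D\geq0$ for $x_0+\delta'\leq y\leq x_0+2\delta$, and
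\begin{equation}\label{eq:drive}
 F(y-\lambda h,t+h)-F(y,t)+\int_{z>\delta}D(y+z,t)\nu(dz)>0\qquad\text{for }|y-x_0|\leq\delta'.
\end{equation}

We claim that $D\geq0$ on $(-\infty,x_0+2\delta]\times[0,t_1]$. This is clear wherever $V=0$. So if the claim fails, a negative minimum is attained at a point with $t>0$ and $c(t)<y<x_0+\delta'$. Since $\partial_tV\geq J$, with equality at $(y,t)$, minimality in time gives
\[
 0\geq J(y-\lambda h,t+h)-J(y,t)=F(y-\lambda h,t+h)-F(y,t)+(\I-r)D(y,t).
\]
The jumps $z\leq\delta$ contribute a nonnegative amount to $\I D(y,t)$, and $D(y,t)<0$. Hence the right hand side is at least the expression in \eqref{eq:drive}, a contradiction.

Applying $D\geq0$ at points just above $c(t)$, we obtain $c(t+h)\leq c(t)-\lambda h$.

{\bf (ii)} The quotients $(V(\cdot,t)-V(\cdot,0))/t$ converge to $W_0$ in $\|\cdot\|_0$. On $(-\infty,k)$ they are convex in $e^y$, so they are uniformly Lipschitz near $x_0$. By dominated convergence,
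\[
 J(y,t)=J(y,0)+t\,(j+o(1))\qquad\text{as }(y,t)\to(x_0,0).
\]
Suppose that $J(c(t),t)=0$ along a sequence $t\to0$. Then $J(c(t),s)=|j|(t-s)+o(t)$ uniformly in $s\leq t$, and
\[
 0=V(c(t),t)\geq\int_0^tJ(c(t),s)\,ds=\tfrac12|j|t^2+o(t^2),
\]
which is impossible.
\end{proof}

\subsection{The classification}
When $\mu=0$, Theorem~\ref{thm:speed} (ii) is silent at times where the speed vanishes. The following argument of Hopf type covers these times as well.

\begin{lemma}\label{lem:zero}
If $\mu=0$, smooth fit holds at every $t>0$.
\end{lemma}

\begin{proof}
Here $c=b$ and $W=\partial_tu\geq0$. By Theorem~\ref{thm:speed} (iii), $J(c(t),t)=0$. So $W$ is continuous on $\R\times(0,\infty)$, and it is bounded by Lemma~\ref{lem:speed}. Subtract the martingale identity for $u(y,t)$ from the supermartingale inequality for $u(y,t+h)$, both at the time $\tau_{y,t}\wedge s$. Dividing by $h$ and letting $h\downarrow0$, we get
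\begin{equation}\label{eq:super}
 W(y,t)\geq e^{-rs}\,\E\left[W(y+Y_s,t-s);\ \tau_{y,t}>s\right],\qquad 0<s<t.
\end{equation}

We first show that $W>0$ in the continuation region. Suppose that $W(y,t)=0$ with $y>b(t)$. For all $\eps,s>0$, the process $Y$ stays in $(-\eps,\eps)$ up to time $s$ with positive probability. So \eqref{eq:super} and continuity give $W(y,t-s)=0$ as long as $y>b(t-s)$. Then $u(y,t)=g(y)$, which contradicts $y>b(t)$.

Now suppose that smooth fit fails at $t$. Write $Y=Y'+N$, where $N$ collects the jumps larger than some $\eps>0$ with $\nu((\eps,\infty))>0$. By Theorem~\ref{thm:speed} (i), there is $s\in(0,t)$ such that $\P(\tau_t^+>s,\ N_s=0)>0$. Thus $c(t)+Y'_{s'}\geq c(t-s')$ on $[0,s+s'']$ with positive probability, for some $s''>0$. As $N$ is independent of $Y'$, the event $\{\tau^+_t>s,\ c(t)+Y_s>c(t-s)\}$ has positive probability. Letting $y\downarrow c(t)$ in \eqref{eq:super}, we find $W(c(t),t)>0$, a contradiction.
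\end{proof}

We can now answer the question of the Introduction. The case $\mu<0$ and part (ii) are due to \cite{lm12}.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item[(i)] If $\mu\leq0$, smooth fit holds at every $t>0$.
\item[(ii)] If $\mu_+\geq0$, it fails at every $t>0$.
\item[(iii)] If $\mu_+<0<\mu$, it fails at every $t>r^{-1}\log(1+\gamma/\mu)$. It holds at all small $t>0$ if $j>0$, and fails at all small $t>0$ if $j<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from $\beta\geq0$, Theorem~\ref{thm:speed} and Lemma~\ref{lem:zero}. Parts (ii) and (iii) follow from Theorem~\ref{thm:speed} and Lemmas~\ref{lem:speed} and \ref{lem:short}.
\end{proof}

\begin{remark}
If $\mu=0$ and $Y$ is compound Poisson, smooth fit holds at every finite maturity, although $0$ is irregular for $(-\infty,0)$. In case (iii) with $j>0$, both behaviors occur in one model. We do not determine how often they alternate. At times with $\beta(t)=\mu>0$, our only criterion is Theorem~\ref{thm:speed} (i).
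\end{remark}

\section{The free boundary is singular where smooth fit is lost}

By Theorem~\ref{thm:speed}, smooth fit holds where $c$ has negative slope and fails where it has positive slope. We therefore study the local minima of $c$. In this section we assume that
\begin{equation}\label{eq:Z}
 \nu\text{ has no atoms, and }\int_{|z|\leq1}|z|^\delta\nu(dz)<\infty\text{ for every }\delta>0.
\end{equation}
This holds in the variance gamma model, and for compound Poisson processes with a continuous jump distribution.

Let $\|f\|_\alpha=\|f\|_0+\sup_{0<|z|\leq1}|z|^{-\alpha}\|f(\cdot+z)-f\|_0$, and let $\mathcal H$ be the space of functions for which this is finite for all $\alpha<1$. For $|z|\leq1$ we have $\|f(\cdot+z)-f\|_0\leq C\|f\|_0^{1-\delta}\|f\|_{1/2}^\delta|z|^{\delta/2}$. Hence
\begin{equation}\label{eq:interp}
 \|\I f\|_0\leq C_\delta\|f\|_0^{1-\delta}\|f\|_{1/2}^{\delta},\qquad0<\delta<1.
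\end{equation}
Applying this to differences of $f$ shows that $\I$ maps $\mathcal H$ into itself. We write $A\lesssim\eps^{n-}$ if $A\leq C_\delta\eps^{n-\delta}$ for every $\delta>0$ and all small $\eps$. Since $u$ is Lipschitz, $J(\cdot,t)\in\mathcal H$ and $\|J(\cdot,t)-J(\cdot,t')\|_0\lesssim|t-t'|^{1-}$.

Let $t_*$ be a positive local minimum point of $c$. We also allow $t_*=0$ if $\mu_+<0$, and then consider only $t\geq t_*$. In both cases $J(c(t_*),t_*)=0$; in the first this follows from Theorem~\ref{thm:speed} (iii). Move the origin to this point, and call the new variables $\eta=y-c(t_*)$ and $s=t-t_*$. Put $P_0=J(\cdot,0)$. As long as $P_m(0)=0$, define the following functions in $\mathcal H$:
\begin{equation}\label{eq:P}
 W_m=P_m1_{\{\eta>0\}},\qquad P_{m+1}=\partial_s^{m+1}F(\cdot,0)+(\I-r)W_m.
\end{equation}
If $t_*=0$, then $P_1(0)=j$.

\begin{lemma}\label{lem:taylor}
Let $n\geq1$ and $P_0(0)=\dots=P_{n-1}(0)=0$. Then $|c(s)|\lesssim|s|^{n-}$, and with $\eps=|s|+|\eta|^{1/n}$,
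\begin{equation}\label{eq:taylor}
 \Big|J(\eta,s)-P_0(\eta)-\frac{P_n(0)}{n!}s^n\Big|\lesssim\eps^{(n+1)-}.
\end{equation}
\end{lemma}

\begin{proof}
We prove by induction that
\begin{equation}\label{eq:ind}
 \Big\|J(\cdot,s)-\sum_{m\leq n}\frac{s^m}{m!}P_m\Big\|_0\lesssim|s|^{(n+1)-}.
\end{equation}
This implies \eqref{eq:taylor}, since $P_m\in\mathcal H$. For $n=0$ it was noted above. Assume it for $n-1$. Then, for every $\delta'>0$,
\begin{equation}\label{eq:rough}
 |J(\eta,s)-P_0(\eta)|\leq C\left(|s||\eta|^{1-\delta'}+|s|^{n-\delta'}\right)
\end{equation}
near the origin.

If $c(s)>0$, Lemma~\ref{lem:J} (ii) gives $c(s)\leq C|J(0,s)|\lesssim|s|^{n-}$. If $s<0$, then $c(s)\geq0$ by assumption. If $s>0$, take $\eta=-s^{n-\delta}$. We have $P_0(\eta)\leq-|\eta|/C$ by Lemma~\ref{lem:J} (ii). So \eqref{eq:rough}, with $\delta'$ small, shows that $J(\eta,\cdot)<0$ on $[0,s]$ for small $s$. By \eqref{eq:reflect}, $V(\eta,s)=0$, that is, $c(s)\geq\eta$. This proves $|c(s)|\lesssim|s|^{n-}$.

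The functions $W(\cdot,s)$ and $J(\cdot,s)1_{\{\eta>0\}}$ differ only for $|\eta|\leq|c(s)|$, where $|J|\lesssim|s|^{n-}$. Hence $\|W(\cdot,s)-\sum_{m<n}s^mW_m/m!\|_0\lesssim|s|^{n-}$. Integrating in $s$, we find that
\[
 R=V(\cdot,s)-V(\cdot,0)-\sum_{m<n}\frac{s^{m+1}}{(m+1)!}W_m
\]
satisfies $\|R\|_0\lesssim|s|^{(n+1)-}$. As $\|R\|_{1/2}$ is bounded, \eqref{eq:interp} gives the same estimate for $\I R$. Now \eqref{eq:ind} follows from \eqref{eq:J}.
\end{proof}

For even $n\geq2$, let $\omega_n$ be the root in $(0,1)$ of $n\omega^{n+1}+(n+1)\omega^n=1$. Note that $\omega_2=1/2$.

\begin{theorem}\label{thm:sing}
Assume \eqref{eq:Z}, and let $t_*>0$ be a local minimum point of $c$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $c(t)-c(t_*)=O(|t-t_*|^N)$ for every $N$.
\item[(ii)] There are an even integer $n\geq2$ and $a>0$ such that, as $s\downarrow0$,
\begin{equation}\label{eq:law}
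 c(t_*-s)-c(t_*)\sim a\,s^n,\qquad c(t_*+s)-c(t_*)\sim\omega_n^n\,a\,s^n.
\end{equation}
In particular $b$ is not $n$ times differentiable at $t_*$. Smooth fit fails on an interval $(t_*,t_*+\delta)$.
\end{enumerate}
Case (ii) occurs exactly when some $P_n(0)$ is nonzero, and $n$ is the first such index.
\end{theorem}

\begin{proof}
If all $P_m(0)$ vanish, Lemma~\ref{lem:taylor} gives (i). Otherwise let $P_n(0)$ be the first nonzero one. Since $c\geq0$ near $0$, we have $J(0,s)\leq0$ for small $s$ of both signs. By \eqref{eq:taylor}, $n$ is even and $P_n(0)<0$. The rest of the proof has three steps.

{\bf Step 1.} We show that $Z(\eta,0)\leq C\eta^\alpha$ for small $\eta>0$, where $\alpha=1/(2n)$.

For small $s_0>0$ we have $J(0,-s_0)<0$. Then $c(-s_0)>0$, since otherwise $-s_0$ would be a local minimum point of $c$, at which $J$ must vanish. So $V(\eta,-s_0)=0$ for all small $\eta$. Fix a small $\delta>0$. We have $|P_0(\eta)|\leq C\eta^{1-\delta}$, so \eqref{eq:taylor} shows that $J(\eta,s)<0$ for $-s_0\leq s\leq-\eta^{1/n-\delta}$. It also shows that $J(\eta,s)\leq C\eta^{1-\delta}$ for $-\eta^{1/n-\delta}\leq s\leq0$. By \eqref{eq:reflect}, $V(\eta,0)\leq C\eta^{1+\alpha}$. The bound on $Z$ follows by convexity.

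{\bf Step 2.} We show that $P_0$ is differentiable at $0$. Writing $V$ for $V(\cdot,0)$, we have
\[
 P_0(\eta)=F(\eta,0)-F(0,0)-rV(\eta)+\int_\R\left[V(\eta+z)-V(z)-V(\eta)\right]\nu(dz).
\]
Divide by $\eta$. By Step 1, the integrand is then bounded by $C|z|^\alpha$ for $|z|\leq1$, and by $C(1+e^z)$ otherwise. It converges to $Z(z,0)$ for all but countably many $z$. So $P_0(\eta)=A\eta+o(\eta)$, where $A=\partial_\eta F(0,0)+\int Z(z,0)\nu(dz)$. Since $Z\geq V$, we have $A\geq J(0,0)+rK>0$. With $a=-P_n(0)/(n!A)$, the expansion \eqref{eq:taylor} becomes
\begin{equation}\label{eq:model}
 J(\eta,s)=A(\eta-as^n)+o(|\eta|+s^n).
\end{equation}

{\bf Step 3.} Fix $\omega>0$, put $\eta=a\omega^n\eps^n$ and let $\eps\downarrow0$. If $\omega>1$, then $J(\eta,-\eps)>0$, so $c(-\eps)<\eta$. If $\omega<1$ and $s_0$ is small enough, then $J(\eta,\cdot)<0$ on $[-s_0,-\eps]$. Hence $V(\eta,-\eps)=0$ and $c(-\eps)\geq\eta$. This proves the first half of \eqref{eq:law}.

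Let $\omega<1$. By \eqref{eq:reflect}, $V(\eta,\eps)$ is the maximum of $\int_{\sigma\eps}^\eps J(\eta,s)\,ds$ over $\sigma\in[-1,1]$. After division by $Aa\eps^{n+1}$, this integral converges uniformly to
\[
 \Gamma(\sigma)=\int_\sigma^1(\omega^n-s^n)\,ds.
\]
The only local maximum of $\Gamma$ in $[-1,1)$ is
\[
 \Gamma(-\omega)=\frac{n\omega^{n+1}+(n+1)\omega^n-1}{n+1}.
\]
If $\omega>\omega_n$, it is positive, so $V(\eta,\eps)>0$ and $c(\eps)<\eta$. If $\omega<\omega_n$, then $\Gamma<0$ on $[-1,1)$. Moreover $J(\eta,\sigma\eps)<0$ for $\sigma$ in a fixed neighborhood of $1$. So $V(\eta,\eps)=0$ and $c(\eps)\geq\eta$. This proves the second half of \eqref{eq:law}.

Finally, \eqref{eq:model} gives $J(c(s),s)\sim Aa(\omega_n^n-1)s^n<0$ as $s\downarrow0$, and Theorem~\ref{thm:speed} shows that smooth fit fails.
\end{proof}

\begin{corollary}
Assume \eqref{eq:Z}, $\mu_+<0<\mu$ and $j>0$. Then $b$ is not real analytic on $(0,\infty)$.
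\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:short} and \ref{lem:speed}, $c$ initially decreases and tends to $+\infty$. So it attains its minimum at some $t_*>0$. If $b$ were analytic, Theorem~\ref{thm:sing} would force $c$ to be constant.
\end{proof}

The following fact about the borderline case $j=0$ will be used in Section 6.

\begin{lemma}\label{lem:border}
Assume \eqref{eq:Z}, $\mu_+<0$ and $j=0$. If $P_2(0)<0$ at $t_*=0$, then $c(t)>c(0)$ for all small $t>0$.
\end{lemma}

\begin{proof}
Here $P_0$ is Lipschitz near $0$. For $\eta=\lambda t^2$ and $0\leq s\leq t$, \eqref{eq:taylor} gives $J(\eta,s)\leq(C\lambda+o(1))t^2+P_2(0)s^2/2$. The average of $s^2$ over any interval $[t',t]\subset[0,t]$ is at least $t^2/3$. So for small $\lambda>0$, \eqref{eq:reflect} yields $V(\eta,t)=0$.
\end{proof}

\section{Higher order regularity away from the transition}

In this section we assume that $\nu$ has a density $\rho$, smooth on $\R\setminus\{0\}$, and that for some $M>1$ and every $m\geq0$
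\begin{equation}\label{eq:S}
 |\rho^{(m)}(z)|\leq C_m\begin{cases}e^{-Mz},&z\geq1,\\|z|^{-1-m},&|z|\leq1,\\|z|^{-2},&z\leq-1.\end{cases}
\end{equation}
This implies \eqref{eq:Z} and holds in the variance gamma model. As in \cite{schaeffer} and \cite{bx}, we straighten the free boundary and improve its regularity step by step through a boundary identity. Since there is no parabolic smoothing, the gain has to come from the transport term.

Let $H^0=L^\infty$. For $s>0$, let $H^s$ be the space of functions with $m=\lceil s\rceil-1$ bounded derivatives, the last one H\"older continuous of order $s-m$. For $\chi\in C_c^\infty(\R)$, the commutator $[\chi,\I]f=\chi\I f-\I(\chi f)$ has the kernel $k_\chi(y,y')=(\chi(y)-\chi(y'))\rho(y'-y)$. By \eqref{eq:S},
\begin{equation}\label{eq:kernel}
 |k_\chi|\leq\frac{C}{(1+|y-y'|)^2},\qquad|\partial_yk_\chi|\leq\frac{C}{|y-y'|(1+|y-y'|)}\qquad(y\neq y').
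\end{equation}
So the integral of $|k_\chi(y+z,y')-k_\chi(y,y')|$ in either variable is at most $C|z|^{2/3}$.

\begin{lemma}\label{lem:interior}
Let $y_0>k$ and $c(t)<y_0$ for $0\leq t\leq t_1$. Then, in a neighborhood of $y_0$, every $y$-derivative of $V$ and of $J$ is bounded uniformly in $t\leq t_1$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:1}.
\end{proof}

\begin{theorem}\label{thm:smooth}
Assume \eqref{eq:S}. The free boundary is infinitely differentiable near $t_0>0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $c(t)+\lambda t$ is nonincreasing near $t_0$ for some $\lambda>0$;
\item[(b)] $\beta(t_0)<\mu$, $c(t_0)>k$, and $c(t)<c(t_0)$ for $0\leq t<t_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y_0=c(t_0)$. Put $\sigma=-1$ in case (a) and $\sigma=1$ in case (b). By Lemma~\ref{lem:speed} and \eqref{eq:lowerslope}, $\theta=\sigma c(t)$ is an increasing bi-Lipschitz function of $t$ near $t_0$. In particular, both hypotheses persist at nearby times. Let $\theta_0=\sigma y_0$ and $\kappa=dt/d\theta$, and write $\hat f(\xi,\theta)=f(\xi+c(t),t)$. Then $(\partial_\theta-\sigma\partial_\xi)\hat f=\kappa\,\widehat{\partial_tf}$.

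Let $G$ stand for $W$ or $Z$, and $\Phi$ for $\partial_tF$ or $\partial_yF$ accordingly. The function $Z(\cdot,t)$ has locally bounded variation, and $W(\cdot,t)$ is a function in $\mathcal H$ cut off at $c(t)$. So $\I G$ is locally integrable, and by \eqref{eq:J} the expression $\Phi+(\I-r)G$ equals $\partial_tJ$ or $\partial_yJ$. Since $W=J1_{\{y>c(t)\}}$ and $\partial_tZ=\partial_yW$, we obtain
\begin{equation}\label{eq:G}
 \partial_tG=(\I-r)G+\Phi\quad\text{for }y>c(t),\qquad G=0\quad\text{for }y<c(t).
\end{equation}
In case (a), $J$ vanishes on the free boundary, so $G$ has no jump across it.

Consider the following statement, for both choices of $G$.
\begin{quote}
$(\mathrm R_s)$: For some $\chi\in C_c^\infty(\R)$ equal to one near $y_0$, and on some neighborhood of $\theta_0$, we have $\kappa\in H^s$ and $\operatorname{ess\,sup}_\xi\|\widehat{\chi G}(\xi,\cdot)\|_{H^s}<\infty$.
\end{quote}
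$(\mathrm R_0)$ is clear. We show in five steps that $(\mathrm R_s)$ implies $(\mathrm R_{s+1/8})$, which proves the theorem. Let $s'=\max(s-1/8,0)$.

{\bf Step 1: the far field.} Fix $M'\in(1,M)$. Let $\mathcal A$ be the class of smooth $\phi$ all of whose derivatives are bounded by multiples of $\min(1,e^{-M'y})$. It is preserved by the adjoint $\I^*$. We claim that $\int G\phi\,dy$ belongs to $H^s$, as a function of $\theta$, for every $\phi\in\mathcal A$.

For $\chi\phi$ this follows from $(\mathrm R_s)$. If $\phi$ vanishes near $y_0$, we may discard its part to the left of $y_0$, and then \eqref{eq:G} gives
\begin{equation}\label{eq:far}
 \frac{d}{d\theta}\int G\phi\,dy=\kappa\int\left[G(\I^*-r)\phi+\Phi\phi\right]dy.
\end{equation}
So if all the integrals belong to $H^\alpha$, they belong to $H^{\min(\alpha+1,s)}$. They are bounded, and the claim follows by iteration. Using \eqref{eq:far} once more, $\int G\phi\,dy\in H^{s+1}$ if $\phi$ vanishes near $y_0$. These bounds involve finitely many seminorms of $\phi$, so they extend to smooth families of test functions.

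{\bf Step 2: localization.} Let $\eps>0$ be small. Choose a smooth $\zeta(\theta)$ equal to zero for $\theta\leq\theta_0-2\eps$ and to one for $\theta\geq\theta_0-\eps$. Choose $\chi_1$ equal to one near $y_0$ and supported in a much smaller neighborhood of $y_0$. We consider $\theta\leq\theta_0+\eps$ and put
\[
 G_1=\zeta\,\widehat{\chi_1G},\qquad \mathcal Sh(\xi,\theta)=\int_0^\infty h(\xi+\sigma\eta,\theta-\eta)\,d\eta,\qquad 1_+=1_{\{\xi>0\}}.
\]
Integrating \eqref{eq:G} along the lines $y=\text{const}$ gives
\begin{equation}\label{eq:volterra}
 G_1=1_+\mathcal Sh,\qquad h=1_+\left[\kappa(\I-r)G_1+f\right],\qquad f=\kappa\zeta\left(\chi_1\Phi+[\chi_1,\I]G\right)^{\wedge}+\zeta'\,\widehat{\chi_1G}.
\end{equation}
For $1/3\leq\alpha\leq2/3$ we use the norms
\[
 N_\alpha(h)=\int\|h(\xi,\cdot)\|_{H^{s'}}d\xi+\sup_{z\neq0}|z|^{-\alpha}\int\|h(\xi+z,\cdot)-h(\xi,\cdot)\|_{H^{s'}}d\xi.
\]

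We check that $N_{2/3}(f)<\infty$. Split
\[
 [\chi_1,\I]G=[\chi_1,\I](\chi G)+\chi_1\I((1-\chi)G).
\]
The second term has a smooth kernel and is controlled by Step 1. The first is controlled by $(\mathrm R_s)$ and \eqref{eq:kernel}, because in the variables $(\xi,\theta)$ the $\theta$-derivatives of the kernel fall only on $\chi_1$. The term with $\zeta'$ vanishes in case (a). In case (b), all its $\xi$-derivatives are bounded by Lemma~\ref{lem:interior}. Interpolating with $(\mathrm R_s)$ shows that its first $\xi$-derivative is bounded in $H^{s'}$.

{\bf Step 3: the linear estimate.} Let $m(z)=\int_0^z\|h(\xi,\cdot)\|_{H^{s'}}d\xi$. We have $2m(z)\leq m(2z)+z^\alpha N_\alpha(h)$, and iteration gives
\begin{equation}\label{eq:hardy}
 m(z)\leq Cz^\alpha N_\alpha(h).
\end{equation}
Hence multiplication by $1_+$ is bounded for $N_\alpha$, uniformly in $\alpha$. Next, $\int\min(|w|,|z|)^\alpha\nu(dz)\leq C|w|^\alpha(1+|\log|w||)$ for $|w|\leq1$, so
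\[
 N_{\alpha'}(\I h)\leq\frac{C}{\alpha-\alpha'}N_\alpha(h),\qquad\alpha'<\alpha.
\]
Finally, $\mathcal S$ is an integral of translations. So the norm of $\mathcal Sh$ on $(-\infty,\theta]$ is at most the integral over $\theta'\leq\theta$ of the norms of $h$ on $(-\infty,\theta']$.

Let $\mathcal T=1_+\mathcal S1_+\kappa(\I-r)$. Following \cite{ovs}, we divide the loss in $\alpha$ into $n$ equal parts. For $h$ vanishing before $\theta_0-2\eps$, this yields
\[
 N_{1/2}(\mathcal T^nh)\leq\frac{(Cn\eps)^n}{n!}N_{2/3}(h),
\]
where $C$ does not depend on $\eps$ or $\chi_1$. Choose $\eps$ so that $Ce\eps<1$. The same estimate holds for the scalar version of the norms, with a supremum over $\theta$ taken last, and in these norms $G_1$ is finite a priori. Thus $\mathcal T^nG_1\to0$ and $G_1=\sum_n\mathcal T^n(1_+\mathcal S1_+f)$. We conclude that $N_{1/2}(G_1)<\infty$, so the function $h$ in \eqref{eq:volterra} satisfies $N_{1/3}(h)<\infty$.

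{\bf Step 4: the gain.} Let $h_\delta$ be a mollification of $h$ in $\xi$ at scale $\delta$. Then
\[
 \int\|h-h_\delta\|_{H^{s'}}d\xi\leq C\delta^{1/3},\qquad\int\|\partial_\xi h_\delta\|_{H^{s'}}d\xi\leq C\delta^{-2/3}.
\]
Note that $\partial_\theta\mathcal Sh_\delta=h_\delta+\sigma\mathcal S\partial_\xi h_\delta$. So, uniformly in $\xi$, the function $\mathcal S(h-h_\delta)$ is $O(\delta^{1/3})$ in $H^{s'}$, and $\mathcal Sh_\delta$ is $O(\delta^{-2/3})$ in $H^{s'+1}$. By interpolation,
\begin{equation}\label{eq:gain}
 \operatorname{ess\,sup}_\xi\|G_1(\xi,\cdot)\|_{H^{s'+3/10}}<\infty.
\end{equation}
This is the part of $(\mathrm R_{s+1/8})$ that concerns $G$.

{\bf Step 5: the boundary identity.} We have $\partial_\theta\hat V=\sigma\hat Z+\kappa\hat W$ almost everywhere.

In case (b), let $\xi\downarrow0$ and use $\hat V(0,\theta)=0$. This gives $\kappa\hat W(0+,\theta)=-\hat Z(0+,\theta)$. Both traces belong to $H^{s'+3/10}$ by \eqref{eq:gain}, and $\hat W(0+,\theta)=J(c(t),t)<0$.

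In case (a), \eqref{eq:volterra} and \eqref{eq:hardy} give $\|G_1(\xi,\cdot)\|_{H^{s'}}\leq C\xi^{1/3}$. Interpolating with \eqref{eq:gain}, we get $\|G_1(\xi,\cdot)\|_{H^{s'+1/4}}\leq C\xi^{1/18}$. Together with Step 1, this shows that $\int_0^\infty\hat G\rho\,d\xi\in H^{s'+1/4}$ near $\theta_0$. Differentiating $0=J(c(t),t)=F(c(t),t)+\int_0^\infty\hat V\rho\,d\xi$ in $\theta$, we find
\[
 \kappa\Big(\partial_tF+\int_0^\infty\hat W\rho\,d\xi\Big)=\partial_yF+\int_0^\infty\hat Z\rho\,d\xi.
\]
The right hand side is at least $rK$, because $Z\geq V$. As $\kappa$ is bounded, the bracket is bounded away from zero.

In both cases $\kappa\in H^{s'+1/4}$, which completes the induction.
\end{proof}

\begin{corollary}\label{cor:smooth}
Assume \eqref{eq:S}. If $\mu<0$ or $\mu_+\geq0$, then $b\in C^\infty(0,\infty)$. If $\mu_+<0<\mu$, then $b$ is $C^\infty$ for all large $t$, and also for all small $t>0$ when $j>0$.
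\end{corollary}

\begin{proof}
Case (a) applies at every time if $\mu<0$, and at small times if $j>0$, by Lemma~\ref{lem:short}. By Lemma~\ref{lem:speed}, case (b) applies at every time if $\mu_+\geq0$, and at large times if $\mu>0$.
\end{proof}

\section{The variance gamma model}

Let $q=0$ and
\[
 \rho(z)=\frac{C_0e^{-M_+z}}{z}1_{\{z>0\}}+\frac{C_0e^{-M_-|z|}}{|z|}1_{\{z<0\}},\qquad C_0>0,\ M_+>1,\ M_->0.
\]
We fix these parameters and vary $r$. The condition $\mu_+<0$ reads $r<\bar r\triangleq\int_{\R_+}(e^z-1)\rho(z)\,dz$.

\begin{lemma}\label{lem:vg}
The function $r\mapsto j(r)$ is continuous on $(0,\bar r)$, positive near $0$ and negative near $\bar r$. If $j(r)=0$, then $\mu>0$, and $P_2(0)<0$ at $t_*=0$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:2}.
\end{proof}

\begin{theorem}\label{thm:vg}
Let $r_c$ be the smallest zero of $j$. For every $r<r_c$, smooth fit holds at all small maturities. For every $r<r_c$ close enough to $r_c$, there are $t_*>0$ and $a>0$ such that, as $s\downarrow0$,
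\[
 b(t_*-s)=b(t_*)+\mu s+as^2+o(s^2),\qquad b(t_*+s)=b(t_*)-\mu s+\tfrac14as^2+o(s^2).
\]
In particular, the exercise boundary is not twice differentiable at $t_*$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:short} and Theorem~\ref{thm:speed}. For the second, we mark the dependence on $r$ by a subscript, which we omit at $r=r_c$. We have $|u_r-u|\leq Ct|r-r_c|$. So $V_r\to V$ and $J_r\to J$ in $\|\cdot\|_0$, uniformly for $t\leq1$, with uniform bounds in $\mathcal H$.

Fix a small $t_1>0$. By Lemmas~\ref{lem:vg} and \ref{lem:border}, there is $y$ with $c(0)<y<c(t_1)$. By Lemma~\ref{lem:J} (ii), $V(y,\cdot)=0$ and $J(y,\cdot)\leq-2\eps$ on some interval $[t_1-\delta,t_1]$. For $r$ close to $r_c$, we then have $J_r(y,\cdot)\leq-\eps$ on this interval and $V_r(y,t_1-\delta)<\eps\delta$. Hence $V_r(y,t_1)=0$, and so $c_r(t_1)\geq y>c_r(0)$. On the other hand, $c_r$ initially decreases if $r<r_c$. Therefore $c_r$ has a local minimum point in $(0,t_1)$.

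As $t_1$ is arbitrary, we can choose local minimum points $t_*(r)$ which tend to zero as $r\uparrow r_c$. The case $n=1$ of Lemma~\ref{lem:taylor} at the initial time gives $|c_r(t)-c_r(0)|\leq Ct^{1/2}$, uniformly in $r$. Thus $c_r(t_*(r))\to c(0)$.

Consider the functions \eqref{eq:P} at the points $t_*(r)$. By the proof of Theorem~\ref{thm:sing}, $P_1(0)=0$ there, so $P_2$ is defined. By \eqref{eq:interp}, the functions $P_0$, $P_1$ and $P_2$ converge in $\|\cdot\|_0$ to their counterparts at $r=r_c$ and $t_*=0$. So $P_2(0)<0$ for $r$ close to $r_c$, and Theorem~\ref{thm:sing} applies with $n=2$.
\end{proof}

\appendix
\section{}

\subsection{Proof of Lemma~\ref{lem:interior}}\label{app:1}
Choose an open interval $O\subset(k,\infty)$ around $y_0$ which lies above $c(t)$ for all $t\leq t_1$. For $\chi\in C_c^\infty(O)$ we have, on the whole line,
\[
 \partial_t(\chi V)=(\I-r)(\chi V)+[\chi,\I]V+\chi F,
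\]
and $\chi V(\cdot,0)$ is smooth. The semigroup of $\I$ acts by convolution with probability measures, so it is a contraction on every $H^s$.

Suppose that $V(\cdot,t)\in H^s_{\mathrm{loc}}(O)$ uniformly in $t\leq t_1$. Take $\tilde\chi\in C_c^\infty(O)$ equal to one near the support of $\chi$. The function $[\chi,\I]((1-\tilde\chi)V)$ is smooth by \eqref{eq:S}. By \eqref{eq:kernel} and the identity $\partial_y[\chi,\I]=[\chi',\I]+[\chi,\I]\partial_y$, the commutator maps $H^m$ to $H^{m+2/3}$ for every integer $m\geq0$. By interpolation it maps $H^s$ to $H^{s+1/2}$. Duhamel's formula now gives $\chi V(\cdot,t)\in H^{s+1/2}$, uniformly in $t\leq t_1$.

By induction, all $y$-derivatives of $V$ are locally bounded in $O$. The same splitting, applied to $\I V$, gives the claim for $J$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:vg}}\label{app:2}
By scaling we may take $K=1$. Let $f(z)=J(x_0+z,0)1_{\{z>0\}}$, so that $j=\int_0^\infty f\rho\,dz$. The function $f$ is bounded in $\mathcal H$ uniformly in $r$ and depends continuously on $r$, so $j$ is continuous. As $r\uparrow\bar r$, we have $x_0\to0$. At $r=\bar r$ we have $\mu>0$, and \eqref{eq:J0} shows that $J(\cdot,0)$ decreases strictly from zero on $\R_+$. So $j<0$ near $\bar r$.

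{\bf Step 1: small $r$.} For $\ell\geq0$ let
\[
 \Pi(\ell)=\int_\R(e^{z-\ell}-1)^+\rho(z)\,dz=C_0e^{-M_+\ell}\int_0^\infty\frac{(e^w-1)e^{-M_+w}}{\ell+w}\,dw.
\]
Then $e^{M_+\ell}\Pi(\ell)$ is decreasing, and it is at least $c_1/(1+\ell)$ for some $c_1>0$. Put $L=-x_0$, so that $r=\Pi(L)$ and $L\to\infty$ as $r\to0$. By \eqref{eq:J0},
\[
 f(z)=\Pi(L-z)-\Pi(L)\geq(1-e^{-M_+z})\Pi(L-z)\quad\text{for }0<z<L,
\]
and $f(z)\geq-|\mu|e^{z-L}$ for $z\geq L$. Therefore, with positive constants $c_2$ and $C$,
\[
 e^{M_+L}j\geq c_2\int_1^L\frac{dz}{z(1+L-z)}-\frac CL\geq\frac{c_2\log L-C}{L+1}-\frac{C}{L(L+1)},
\]
which is positive for large $L$.

{\bf Step 2: the sign of $P_2(0)$.} Let $j=0$. If $\mu\leq0$, then $f>0$ on $(0,\infty)$ by \eqref{eq:J0}, which is impossible. So $\mu>0$. Then $f$ is positive on $(0,L]$ and strictly decreasing on $[L,\infty)$, so it changes sign exactly once. Since $\int_0^\infty f\rho\,dz=0$, it follows that
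\begin{equation}\label{eq:cheb}
 \int_0^\infty f(z)\rho(z)\psi(z)\,dz<0
\end{equation}
for every strictly increasing $\psi$ for which the integral converges.

By \eqref{eq:P}, $P_2(0)=\int_0^\infty\I f(z)\rho(z)\,dz$. We treat the two signs of the jumps separately. The double integrals below converge absolutely, because $f\in\mathcal H$ and $f(0)=0$.

The negative jumps contribute
\[
 \int_0^\infty\rho(-w)\int_0^\infty f(z)\rho(z+w)\,dz\,dw.
\]
For each $w>0$, the ratio $\rho(z+w)/\rho(z)=e^{-M_+w}z/(z+w)$ is strictly increasing in $z$. So this contribution is negative by \eqref{eq:cheb}.

Since $j=0$, the positive jumps contribute
\[
 \int_0^\infty\!\!\int_0^\infty\left[f(z+w)-f(z)-f(w)\right]\rho(z)\rho(w)\,dz\,dw.
\]
Restrict the integration to $z,w>\eps$. For $v>2\eps$ we have
\[
 \int_\eps^{v-\eps}\rho(z)\rho(v-z)\,dz=2C_0\rho(v)\log\frac{v-\eps}{\eps}.
\]
Moreover, $\int_\eps^\infty f\rho\,dz=O(\eps^{1/2})$ and $\nu((\eps,\infty))=O(|\log\eps|)$. Letting $\eps\to0$, we find that the contribution equals $2C_0\int_0^\infty f(v)\rho(v)\log v\,dv$. This is negative by \eqref{eq:cheb}, and hence $P_2(0)<0$. \hfill$\square$

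\end{document}
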